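\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\bD}{\mathbf D}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\epsilon}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hilb}{\operatorname{Hilb}}

\title{On Schubert bases for complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether the equivariant coinvariant ring of a complex reflection group $W$ has a Schubert basis, that is, a homogeneous basis indexed by $W$ and triangular with respect to a Bruhat order. Such a basis exists if and only if $W$ can be ordered so that the generating function of the number of inversions is the Poincar\'e polynomial. We construct such orders for all groups $G(m,p,n)$ and for $30$ of the $34$ exceptional groups. For these groups we also obtain a triangular basis of the algebra of Demazure operators. The groups $G_{16}$, $G_{32}$, $G_{33}$ and $G_{34}$ remain undecided.
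\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite reflection group acting on a complex vector space $V$, and let $S$ be the ring of polynomial functions on $V$. If $W$ is a Weyl group, then $Z_W=S\otimes_{S^W}S$ is the equivariant cohomology of the flag variety, and its elements can be viewed as functions from $W$ to $S$. Extending the work of \cite{BGG} and \cite{Dem}, Kostant and Kumar \cite{KK} described the Schubert basis $\{\xi_w\}_{w\in W}$ of this ring algebraically. The function $\xi_w$ is supported on the elements above $w$ in the Bruhat order, and its value at $w$ is the product of the roots attached to the inversions of $w$. The dual basis consists of the Demazure operators $\De_w$, and it is a basis of the nil-Hecke algebra.

The ring $Z_W$ and the Demazure operator of a single reflection make sense for every complex reflection group. The length function, the Bruhat order and the operators $\De_w$, however, come from the Coxeter presentation, and it is a long-standing problem to find substitutes for them. Length functions for $G(m,1,n)$ and $G(m,m,n)$ were introduced by Bremke and Malle \cite{BM1,BM2}. Demazure operators for the same two families were studied by Rampetas and Shoji \cite{RS,Ram}, and Totaro \cite{Tot} proposed a Schubert calculus for $G(m,1,n)$. On the equivariant side, Ortiz \cite{Ort} and McDaniel \cite{McD} described $Z_W$ by divisibility conditions along the reflecting hyperplanes. Such a description does not by itself give a triangular basis. To our knowledge, none has been constructed for the general group $G(m,p,n)$ or for the exceptional groups that are not real.

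In this paper we construct such a basis for all irreducible complex reflection groups but four. Given a total order on $W$, call a reflection $r$ an inversion of $w$ if $rw<w$, and let $\ell(w)$ be the number of inversions. We say that the order is \emph{Mahonian} if
$$\sum_{w\in W}t^{\ell(w)}=\prod_{i}(1+t+\cdots+t^{d_i-1}),$$
where the $d_i$ are the degrees of $W$. Theorem \ref{thm:criterion} shows that this condition is necessary and sufficient for $Z_W$ to have a homogeneous triangular basis. Our main result, Theorem \ref{thm:main}, states that $W$ has a Mahonian order whenever it has no irreducible factor of type $G_{16}$, $G_{32}$, $G_{33}$ or $G_{34}$. For each such group this gives a length function, a Bruhat order, a Schubert basis, a dual basis of Demazure operators, and Cohen--Macaulay subspace arrangements that play the role of Schubert varieties. The result includes groups such as $G_{12}$, $G_{22}$ and $G_{31}$, which cannot be generated by $\dim V$ reflections.

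The proof of the criterion adapts the Morse theory on graphs of Guillemin and Zara \cite{GZ1,GZ2}, and the passage from a subgroup $W'$ to $W$ is modelled on the fiber bundles of \cite{GSZ}. The main point is the choice of $W'$, which is usually not parabolic. We take it to be the stabilizer of a polynomial $f$ of small degree. At most $\deg f$ reflections can carry one translate of $f$ to another. In the cases we use, the degrees of $W$ and $W'$ force this bound to be attained, and this determines the action of the reflections on $W/W'$ well enough to order it (Proposition \ref{prop:orbit}).

We do not know whether the four excluded groups have Mahonian orders. For non-real groups our orders and bases depend on choices, and we make no claim about positivity of structure constants.

Section 2 recalls the ring $Z_W$ and the algebra of Demazure operators. In Section 3 we define Mahonian orders and derive the structure theorems from them. In Section 4 we construct orders on coset spaces, and in Section 5 we prove the main result. Section 6 gives closed formulas for $G(m,p,n)$.

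%%%%%%%%%%%%%%%%%%%%%%%
\section{The equivariant coinvariant ring and the Demazure algebra}

Let $V$ be a complex vector space of dimension $n$. A \emph{reflection} is a non-identity element $r\in GL(V)$ of finite order that fixes a hyperplane pointwise. We call this hyperplane the mirror of $r$, and fix a linear form $\al_r$ defining it. Let $W\subset GL(V)$ be a finite group generated by reflections, and let $\cR_W$ be the set of all its reflections. Let $S=\C[V]$, graded so that linear forms have degree $1$, and let $Q$ be its field of fractions.

We refer to \cite{LT} for the following facts and for the Shephard--Todd classification. The ring $S^W$ is a polynomial ring on homogeneous generators of degrees $d_1,\dots,d_n$, the ring $S$ is free over $S^W$, and
$$|W|=\prod_i d_i,\qquad |\cR_W|=\sum_i(d_i-1).$$
We write $[d]_t=1+t+\cdots+t^{d-1}$ and $P_W(t)=\prod_i[d_i]_t$. This is the Hilbert series of the coinvariant algebra $C=S/S^W_+S$.

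Let $W'\subseteq W$ be a \emph{reflection subgroup}, that is, a subgroup generated by reflections, and let $X=W/W'$. The trivial subgroup is allowed, in which case $X=W$. Denote
$$P_X(t)=P_W(t)/P_{W'}(t),\qquad N_X=|\cR_W|-|\cR_{W'}|.$$
Each point of $X$ is moved by exactly $N_X$ reflections. From the formulas above we get
\begin{equation}\label{eq:PX}
\deg P_X=N_X,\qquad P_X(1)=|X|,\qquad P_X'(1)=\tfrac12|X|N_X.
\end{equation}

\begin{definition}
The \emph{equivariant coinvariant ring} of $X$ is $Z_X=S\otimes_{S^W}S^{W'}$, viewed as an $S$-module through the left factor. The value of $\xi=\sum_i f_i\otimes g_i$ at $x=wW'$ is
$$\xi(x)=\sum_i f_i\,w(g_i)\in S.$$
\end{definition}

The $S^W$-module $S^{W'}$ is a graded direct summand of $S$, so it is free. Hence $Z_X$ is a graded free $S$-module, and
\begin{equation}\label{eq:hilb}
\Hilb(Z_X)=\frac{P_X(t)}{(1-t)^n}.
\end{equation}
By Galois theory, evaluation gives an isomorphism $Q\otimes_SZ_X\cong\prod_{x\in X}Q$. In particular, an element of $Z_X$ is determined by its values. We need only the following consequence of the divisibility conditions of \cite{Ort,McD}, which we prove directly.

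\begin{lemma}\label{lem:div}
Let $\xi\in Z_X$ and $x\in X$. Let $A$ be a set of reflections of $W$ such that $\xi(rx)=0$ for all $r\in A$. Then $\prod_{r\in A}\al_r$ divides $\xi(x)$.
\end{lemma}
\begin{proof}
Linear forms defining different mirrors are coprime, so we may assume that all $r\in A$ have the same mirror $H=\ker\al$. Let $W_H$ be the pointwise stabilizer of $H$. It acts on $\al$ by an injective character $\chi$, and $S=S_0[\al]$, where $S_0$ is the polynomial ring on the $W_H$-invariant linear forms.

Let $\xi=\sum f_i\otimes g_i$ and $x=wW'$. Write $w(g_i)=G_i(\al)$ with $G_i\in S_0[T]$, and put $F=\sum f_iG_i\in S[T]$. Then $\xi(ux)=F(\chi(u)\al)$ for all $u\in W_H$. The elements $\chi(r)\al$ with $r\in A$ are distinct roots of $F$, so $\prod_{r\in A}(T-\chi(r)\al)$ divides $F$. Setting $T=\al$ shows that $\al^{|A|}$ divides $\xi(x)$.
\end{proof}

The twisted group algebra $Q\rtimes W$ acts faithfully on $Q$. For each reflection $r$, the \emph{Demazure operator} $\partial_r=\al_r^{-1}(r-1)$ maps $S$ to $S$, is $S^W$-linear, and has degree $-1$.

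\begin{definition}
The \emph{Demazure algebra} $\bD_W$ is the subalgebra of $Q\rtimes W$ generated by $S$ and by the $\partial_r$ for $r\in\cR_W$.
\end{definition}

The next statement is standard. We include a proof that does not use a Coxeter presentation.

\begin{prop}\label{prop:end}
We have $\bD_W=\End_{S^W}(S)\cong\Hom_S(Z_W,S)$ as left $S$-modules. Under this isomorphism, $w\in W$ corresponds to evaluation at $w$.
\end{prop}
\begin{proof}
The isomorphism sends $D$ to the map $f\otimes g\mapsto fD(g)$. Clearly $S^W\subseteq\bD_W\subseteq\End_{S^W}(S)$. By the graded Nakayama lemma, it remains to show that $\bD_W\to\End_\C(C)$ is onto. By Burnside's theorem, it is enough to show that $C$ is a simple $\bD_W$-module.

A nonzero submodule $M$ is an ideal of the graded complete intersection $C$, so it contains the socle of $C$. Take a nonzero homogeneous $g\in M$ of least degree. It is killed by every $\partial_r$, so it is fixed by every $r=1+\al_r\partial_r$. Since $C^W=\C$, we get $1\in M$.
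\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Mahonian orders and structure theorems}

In this section we reduce the existence of a Schubert basis to a counting condition. As before, $X=W/W'$ for a reflection subgroup $W'$.

\begin{definition}
Let $<$ be a total order on $X$. An \emph{inversion} of $x\in X$ is a reflection $r\in\cR_W$ with $rx<x$. Let $\ell(x)$ be the number of inversions of $x$, and let $e_x\in S$ be the product of the $\al_r$ over these inversions. The order is \emph{Mahonian} if
$$\sum_{x\in X}t^{\ell(x)}=P_X(t).$$
The associated \emph{Bruhat order} $\preceq$ is the partial order generated by the relations $rx\prec x$, where $r$ is an inversion of $x$.
\end{definition}

Every total order that refines $\preceq$ has the same inversions as $<$. The involution $(r,x)\mapsto(r^{-1},rx)$ exchanges the pairs with $rx<x$ and the pairs with $rx>x$. So by \eqref{eq:PX}, every total order satisfies
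\begin{equation}\label{eq:sum}
\sum_{x\in X}\ell(x)=\tfrac12|X|N_X=P_X'(1).
\end{equation}

\begin{example}\label{ex:real}
Let $W$ be a finite Coxeter group with Coxeter length $l$, and let $W'$ be a standard parabolic subgroup. Order $X$ by the lengths of the minimal coset representatives, breaking ties arbitrarily. Let $u$ be the minimal representative of $x$. If $l(ru)<l(u)$, then $rx<x$. If $l(ru)>l(u)$, then $rx\ge x$, because passing to minimal representatives preserves the usual Bruhat order \cite[Proposition 2.5.1]{BB}. Hence $\ell(x)=l(u)$, and the order is Mahonian.
\end{example}

\begin{lemma}\label{lem:basis}
Let $<$ be a total order on $X$. Suppose that for each $x\in X$ we are given a homogeneous $\xi_x\in Z_X$ of degree $\ell(x)$, such that $\xi_x(x)\neq0$ and $\xi_x(y)=0$ for all $y<x$. Then $\xi_x(x)\in\C^\times e_x$, and $\{\xi_x\}_{x\in X}$ is an $S$-basis of $Z_X$.
\end{lemma}
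\begin{proof}
The first claim follows from Lemma \ref{lem:div} by comparing degrees. The $\xi_x$ are linearly independent by triangularity. Let $\xi\neq0$, and let $x$ be the least point with $\xi(x)\neq0$. By Lemma \ref{lem:div}, $e_x$ divides $\xi(x)$. So after subtracting an $S$-multiple of $\xi_x$, the element vanishes at all $y\le x$. Repeating this step writes $\xi$ as a combination of the $\xi_y$.
\end{proof}

\begin{theorem}\label{thm:criterion}
For a total order on $X$, the following are equivalent.
\begin{itemize}
\item[(1)] The order is Mahonian.
\item[(2)] For each $x\in X$ there is a homogeneous $\xi_x\in Z_X$ such that $\xi_x(x)=e_x$, and $\xi_x(y)=0$ unless $x\preceq y$.
\item[(3)] The $S$-module $Z_X$ has a homogeneous basis $\{\eta_x\}_{x\in X}$ such that $\eta_x(y)=0$ for all $y<x$.
\end{itemize}
Every family as in (2) is an $S$-basis of $Z_X$.
\end{theorem}
\begin{proof}
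The last statement and the implication (2)$\Rightarrow$(3) follow from Lemma \ref{lem:basis}.

(1)$\Rightarrow$(2). Let $F_x\subseteq Z_X$ consist of the elements vanishing at all $y<x$, and let $I_x=\{\xi(x)\mid\xi\in F_x\}$. The $F_x$ form a filtration of $Z_X$ by graded submodules whose successive quotients are the homogeneous ideals $I_x$. By Lemma \ref{lem:div}, we have $I_x\subseteq e_xS$. By \eqref{eq:hilb} and (1),
$$\sum_{x\in X}\Hilb(I_x)=\frac{P_X(t)}{(1-t)^n}=\sum_{x\in X}\frac{t^{\ell(x)}}{(1-t)^n}=\sum_{x\in X}\Hilb(e_xS).$$
Therefore $I_x=e_xS$ for all $x$, and $F_x$ contains a homogeneous element with value $e_x$ at $x$.

Now fix $x$, and move the set $U=\{y\mid x\preceq y\}$ to the end of the order, keeping the orders on $U$ and on $X\setminus U$. The new total order refines $\preceq$, so it has the same inversions and is Mahonian. In it, the points preceding $x$ are exactly those of $X\setminus U$. The previous paragraph, applied to the new order, gives $\xi_x$.

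(3)$\Rightarrow$(1). The triangular matrix $(\eta_x(y))$ is invertible over $Q$, so $\eta_x(x)\neq0$. By Lemma \ref{lem:div}, $\deg\eta_x\ge\ell(x)$. By \eqref{eq:hilb}, $\sum_xt^{\deg\eta_x}=P_X(t)$, so $\sum_x\deg\eta_x=\sum_x\ell(x)$ by \eqref{eq:sum}. Hence $\deg\eta_x=\ell(x)$ for all $x$.
\end{proof}

We call a family as in (2) a \emph{Schubert basis}.

\begin{remark}
If $\ell$ is strictly increasing along $\prec$, then the Schubert basis is unique. Indeed, the difference of two choices of $\xi_x$ has degree $\ell(x)$ and is supported on points $y$ with $\ell(y)>\ell(x)$. Applying Lemma \ref{lem:div} at the least point of its support shows that it is zero. So for a Weyl group ordered as in Example \ref{ex:real}, we recover the basis of \cite{KK} up to normalization.
\end{remark}

Let $\ep:S\to\C$ be evaluation at the origin. For $w\in W$, let $\Gamma_w=\{(wv,v)\mid v\in V\}\subseteq V\times V$.

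\begin{corollary}\label{cor:structure}
Suppose that $W$ has a Mahonian order, and let $\{\xi_w\}_{w\in W}$ be a Schubert basis of $Z_W$.
\begin{itemize}
\item[(a)] The left $S$-module $\bD_W$ has a basis $\{\De_w\}_{w\in W}$, where $\De_w$ is homogeneous of degree $-\ell(w)$ and
$$\De_w=\tfrac{1}{e_w}\,w+\sum_{v\prec w}q_{w,v}\,v,\qquad q_{w,v}\in Q.$$
\item[(b)] The images $\sigma_w$ of the $\xi_w$ under $\ep\otimes1:Z_W\to C$ form a basis of $C$. The class of $g\in S$ in $C$ is $\sum_w\ep(\De_w(g))\,\sigma_w$.
\item[(c)] If $Y\subseteq W$ is a non-empty lower set for $\preceq$, then the reduced variety $\bigcup_{w\in Y}\Gamma_w$ is Cohen--Macaulay. Its coordinate ring has Hilbert series $(1-t)^{-n}\sum_{w\in Y}t^{\ell(w)}$.
\end{itemize}
\end{corollary}
\begin{proof}
(a) Using Proposition \ref{prop:end}, let $\{\De_w\}$ be the basis dual to $\{\xi_w\}$. Thus
\begin{equation}\label{eq:expand}
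1\otimes g=\sum_{v\in W}\De_v(g)\,\xi_v\qquad\text{for all }g\in S.
\end{equation}
Evaluating at $w$ gives $w=e_w\De_w+\sum_{v\prec w}\xi_v(w)\De_v$. We obtain the formula by inverting this triangular system.

(b) We have $\C\otimes_SZ_W=C$, so the $\sigma_w$ form a basis. Now apply $\ep\otimes1$ to \eqref{eq:expand}.

(c) Identify $\Gamma_w$ with $V$ by the first projection. Then $f\otimes g$ restricts to $f\,w(g)$ on $\Gamma_w$. So the coordinate ring is the image of $Z_W$ in $\prod_{w\in Y}S$. The $\xi_w$ with $w\notin Y$ map to zero, and the others remain linearly independent. Hence the coordinate ring is a free $S$-module with generators in degrees $\ell(w)$, $w\in Y$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Orders on coset spaces}

In this section we give the constructions from which all our orders are built.

\begin{lemma}\label{lem:lex}
Let $W'\subseteq W$ be a reflection subgroup. If $X=W/W'$ and $W'$ have Mahonian orders, then so does $W$.
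\end{lemma}
\begin{proof}
Choose a representative $u_x$ of each $x\in X$. For $v,v'\in W'$, declare $u_xv<u_yv'$ if $x<y$, or if $x=y$ and $v<v'$. Let $w=u_xv$ and $r\in\cR_W$. If $rx\neq x$, then $r$ is an inversion of $w$ exactly when it is an inversion of $x$. The reflections fixing $x$ are the elements $r=u_xr'u_x^{-1}$ with $r'\in\cR_{W'}$. For these, $rw=u_xr'v$, so $r$ is an inversion of $w$ exactly when $r'$ is an inversion of $v$. Hence
$$\ell(u_xv)=\ell(x)+\ell(v),$$
and the generating function of $\ell$ on $W$ is $P_XP_{W'}=P_W$.
\end{proof}

Let $\mu_b\subset\C^\times$ be the group of $b$-th roots of unity.

\begin{prop}\label{prop:orbit}
Let $f\in S$ be a nonzero homogeneous polynomial of degree $\ka$ whose stabilizer in $W$ is a reflection subgroup $W'$. Identify $X=W/W'$ with the orbit $Wf\subset S$. Suppose that there are positive integers $a$ and $b$ such that
\begin{itemize}
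\item[(i)] the orbit $Wf$ is stable under multiplication by $\mu_b$;
\item[(ii)] no reflection of $W$ sends $f$ to $\zeta f$ with $\zeta\in\mu_b\setminus\{1\}$;
\item[(iii)] $P_X(t)=[a]_{t^\ka}\,[b]_{t^{\ka(a-1)}}$.
\end{itemize}
Let $\zeta$ generate $\mu_b$, and let $f_0,\dots,f_{a-1}$ represent the $\mu_b$-orbits in $X$. Then the order
$$f_0<\cdots<f_{a-1}<\zeta f_0<\cdots<\zeta f_{a-1}<\cdots<\zeta^{b-1}f_0<\cdots<\zeta^{b-1}f_{a-1}$$
is Mahonian, and $\ell(\zeta^jf_i)=\ka\,(i+j(a-1))$.
\end{prop}
\begin{proof}
By (iii) we have $|X|=ab$, so there are indeed $a$ orbits of $\mu_b$. For distinct $x,y\in X$, let $m(x,y)$ be the number of reflections $r$ with $rx=y$. The element $\xi=1\otimes f-y\otimes1$ of $Z_X$ satisfies $\xi(y)=0$ and $\xi(x)=x-y$, which is a nonzero polynomial of degree $\ka$. By Lemma \ref{lem:div},
$$m(x,y)\le\ka.$$
If $y\in\mu_bx$, then $m(x,y)=0$ by (ii), since $\cR_W$ is stable under conjugation. There are $b(a-1)$ points outside $\mu_bx$. On the other hand, \eqref{eq:PX} and (iii) give
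$$\sum_{y\neq x}m(x,y)=N_X=\deg P_X=\ka\,b(a-1).$$
Hence $m(x,y)=\ka$ whenever $y\notin\mu_bx$.

The point $x=\zeta^jf_i$ has $ja+i$ predecessors, and $j$ of them lie in $\mu_bx$. This gives the formula for $\ell$. Summing $t^{\ell(x)}$ over $i$ and $j$ gives the right side of (iii).
\end{proof}

\begin{corollary}\label{cor:maximal}
Let $W'$ be a reflection subgroup which is a maximal subgroup of $W$. Suppose that the degrees of $W$ are obtained from those of $W'$ by multiplying one degree $\ka$ by $a=[W:W']$. Then $W/W'$ has a Mahonian order.
\end{corollary}
\begin{proof}
We have $P_X=[a]_{t^\ka}$ and $\Hilb(S^{W'})=P_X\cdot\Hilb(S^W)$. So there is a $W'$-invariant $f$ of degree $\ka$ that is not $W$-invariant. By maximality its stabilizer is $W'$. Apply Proposition \ref{prop:orbit} with $b=1$, for which (i) and (ii) are vacuous.
\end{proof}

\begin{example}
The group $G_{24}$, with degrees $4,6,14$, contains the Weyl group of type $B_3$, with degrees $2,4,6$. Here $X$ is an orbit of seven quadratic forms. Any one of them is carried to any other by exactly two reflections, so in every order their lengths are $0,2,\dots,12$.
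\end{example}

One group needs a different argument, which compares it with a Weyl group.

\begin{lemma}\label{lem:G25}
The group $G_{25}$ has a reflection subgroup of type $G_4$ whose coset space has a Mahonian order.
\end{lemma}
\begin{proof}
Let $\omega=e^{2\pi i/3}$. The $24$ reflections of $G_{25}$ are the unitary reflections of order $3$ of $\C^3$ whose mirrors are orthogonal to one of the twelve unit vectors
$$(1,0,0),\quad(0,1,0),\quad(0,0,1),\quad\tfrac1{\sqrt3}(1,\omega^j,\omega^k).$$
The orbit $X$ of $v=(1,-1,0)$ consists of the $27$ vectors $(\omega^j,-\omega^k,0)$ and their cyclic shifts. Four of the twelve vectors $u$ are orthogonal to $v$, and their reflections generate the stabilizer of $v$, which has type $G_4$. The other eight satisfy $|\langle v,u\rangle|=1$. So $16$ reflections move $v$, and each of them satisfies $|rv-v|^2=3$. They send $v$ to distinct points, because a unitary reflection moving $v$ is determined by the image of $v$. Direct inspection shows that $16$ points of $X$ are at squared distance $3$ from $v$, and the remaining $10$ are at squared distance $6$. Thus for distinct $x,y\in X$, the number of reflections sending $x$ to $y$ is $1$ if $x$ and $y$ are at minimal distance, and is $0$ otherwise.

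Viewed in $\R^6$, the set $X$ is the vertex set of the polytope $2_{21}$ \cite[\S12.3]{Cox}. Up to scale, it is therefore the orbit $W(E_6)/W(D_5)$ of a minuscule weight. The reflections of $W(E_6)$ obey the same rule: two of these weights are exchanged by exactly one reflection if they are at minimal distance, and by none otherwise. So every order on $X$ has the same function $\ell$ for both groups. For the order of Example \ref{ex:real}, its generating function is
$$\frac{P_{E_6}(t)}{P_{D_5}(t)}=\frac{[9]_t[12]_t}{[4]_t}=\frac{[6]_t[9]_t[12]_t}{[4]_t[6]_t}=\frac{P_{G_{25}}(t)}{P_{G_4}(t)}.\qedhere$$
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence of Schubert bases}

We now prove the main result. The degrees and the inclusions of reflection groups used below can be found in \cite{LT} and \cite{Tay}.

\begin{theorem}\label{thm:main}
Let $W$ be a finite complex reflection group with no irreducible factor of type $G_{16}$, $G_{32}$, $G_{33}$ or $G_{34}$. Then $W$ has a Mahonian order. Consequently, $Z_W$ has a Schubert basis, and the conclusions of Corollary \ref{cor:structure} hold for $W$.
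\end{theorem}
\begin{proof}
Adding a trivial summand to $V$ changes neither $\cR_W$ nor $P_W$. If $W=W_1\times W_2$ acts on $V_1\oplus V_2$, then a Mahonian order on $W_1$ is also one on $W/W_2$. So by Lemma \ref{lem:lex}, it suffices to treat the groups $G(m,p,n)$ and the exceptional groups.

\smallskip
\emph{The groups $G(m,p,n)$.} Here $p$ divides $m$, and the group consists of the monomial matrices whose nonzero entries lie in $\mu_m$ and have product in $\mu_{m/p}$. Its degrees are $m,2m,\dots,(n-1)m,nm/p$. Let $y_1,\dots,y_n$ be the coordinates, and let $W_k=G(m,m,k)$ act on the first $k$ of them. Consider the chain
\begin{equation}\label{eq:chain}
1=W_1\subseteq W_2\subseteq\cdots\subseteq W_n\subseteq G(m,p,n).
\end{equation}

For $k\ge2$, the stabilizer of $y_k$ in $W_k$ is $W_{k-1}$, and its orbit is $\{\zeta y_i\mid\zeta\in\mu_m,\ i\le k\}$. A reflection of $W_k$ exchanges two coordinates up to scalars and fixes the others, so it cannot send $y_k$ to a different multiple of $y_k$. Moreover,
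$$\frac{P_{W_k}}{P_{W_{k-1}}}=\frac{[k]_t\,[(k-1)m]_t}{[k-1]_t}=[k]_t\,[m]_{t^{k-1}}.$$
So Proposition \ref{prop:orbit} applies with $f=y_k$ and $(\ka,a,b)=(1,k,m)$. It applies to the last inclusion in \eqref{eq:chain} with $f=y_1\cdots y_n$ and $(\ka,a,b)=(n,m/p,1)$. We conclude by Lemma \ref{lem:lex}.

\smallskip
\emph{The exceptional groups.} The groups $G_{23}$, $G_{28}$, $G_{30}$, $G_{35}$, $G_{36}$ and $G_{37}$ are real, so Example \ref{ex:real} applies. The group $G_{25}$ reduces to $G_4$ by Lemmas \ref{lem:G25} and \ref{lem:lex}. For each of the remaining $23$ groups we use the following reflection subgroup.

\begin{center}
\begin{tabular}{c|c|c|c|c|c|c}
$W$ & degrees & $W'$ & degrees & $\ka$ & $a$ & $b$\\ \hline
$G_4$ & $4,6$ & $\mu_3$ & $1,3$ & 1 & 4 & 2\\
$G_5$ & $6,12$ & $G_4$ & $4,6$ & 4 & 3 & 1\\
$G_6$ & $4,12$ & $G_4$ & $4,6$ & 6 & 2 & 1\\
$G_7$ & $12,12$ & $G_5$ & $6,12$ & 6 & 2 & 1\\
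$G_8$ & $8,12$ & $G(4,1,2)$ & $4,8$ & 4 & 3 & 1\\
$G_9$ & $8,24$ & $G_8$ & $8,12$ & 12 & 2 & 1\\
$G_{10}$ & $12,24$ & $G_8$ & $8,12$ & 8 & 3 & 1\\
$G_{11}$ & $24,24$ & $G_{10}$ & $12,24$ & 12 & 2 & 1\\
$G_{12}$ & $6,8$ & $G(6,6,2)$ & $2,6$ & 2 & 4 & 1\\
$G_{13}$ & $8,12$ & $G_{12}$ & $6,8$ & 6 & 2 & 1\\
$G_{14}$ & $6,24$ & $G_{12}$ & $6,8$ & 8 & 3 & 1\\
$G_{15}$ & $12,24$ & $G_{14}$ & $6,24$ & 6 & 2 & 1\\
$G_{17}$ & $20,60$ & $G_{22}$ & $12,20$ & 12 & 5 & 1\\
$G_{18}$ & $30,60$ & $G_{20}$ & $12,30$ & 12 & 5 & 1\\
$G_{19}$ & $60,60$ & $G_{18}$ & $30,60$ & 30 & 2 & 1\\
$G_{20}$ & $12,30$ & $G_5$ & $6,12$ & 6 & 5 & 1\\
$G_{21}$ & $12,60$ & $G_{20}$ & $12,30$ & 30 & 2 & 1\\
$G_{22}$ & $12,20$ & $G(10,10,2)$ & $2,10$ & 2 & 6 & 2\\
$G_{24}$ & $4,6,14$ & $W(B_3)$ & $2,4,6$ & 2 & 7 & 1\\
$G_{26}$ & $6,12,18$ & $G_{25}$ & $6,9,12$ & 9 & 2 & 1\\
$G_{27}$ & $6,12,30$ & $W(H_3)$ & $2,6,10$ & 2 & 6 & 3\\
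$G_{29}$ & $4,8,12,20$ & $G(4,4,4)$ & $4,4,8,12$ & 4 & 5 & 1\\
$G_{31}$ & $8,12,20,24$ & $G_{29}$ & $4,8,12,20$ & 4 & 6 & 1
\end{tabular}
\end{center}

None of the subgroups $W'$ is one of the four excluded groups. By Lemma \ref{lem:lex} and induction on $|W|$, it suffices to find a Mahonian order on $W/W'$ in each row. The degrees show that condition (iii) of Proposition \ref{prop:orbit} holds in every row.

Suppose first that $b=1$. By Corollary \ref{cor:maximal}, we only need to check that $W'$ is a maximal subgroup. This is clear if $a$ is prime, which leaves $G_{12}$ and $G_{31}$. In each of these two groups all reflections are conjugate. Suppose that $W'\subsetneq K\subsetneq W$, so that $K$ has index $2$, or $W=G_{31}$ and $K$ has index $3$. In the first case $K$ is normal and contains a reflection, so it contains all of them, which is absurd. In the second case $K$ contains the $40$ reflections of $G_{29}$, out of the $60$ of $G_{31}$. Then each reflection fixes at least $3\cdot\frac{40}{60}=2$ of the three points of $W/K$. So $W$ acts trivially on $W/K$, which is again absurd.

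It remains to verify the hypotheses of Proposition \ref{prop:orbit} in the three rows with $b>1$.

For $W=G_4$, let $f$ be a nonzero linear form fixed by a reflection $r$. The non-identity elements of its stabilizer are the reflections with the same mirror as $r$, so the stabilizer is cyclic of order $3$. Condition (i) holds because $-1\in W$. Condition (ii) holds because all reflections of $W$ have order $3$.

For $W=G_{22}$, the center is $\mu_4$, the quotient $W/\mu_4$ is the alternating group $\mathfrak A_5$, and all reflections have order $2$. Let $f=y_1y_2$ be the quadratic invariant of $W'=G(10,10,2)$, and let $K$ be the stabilizer of the line $\C f$. The elements of $K$ are monomial matrices. The image in $\mathfrak A_5$ of the diagonal subgroup of $K$ is cyclic and contains an element of order $5$, so it has order $5$. Hence $|K|=40$. The scalar $\sqrt{-1}$ sends $f$ to $-f$, so (i) holds, and the stabilizer of $f$ has order at most $20$ and equals $W'$. A diagonal reflection would have image of order $2$ in $\mathfrak A_5$. So every reflection in $K$ is an antidiagonal involution, and such a matrix fixes $f$. This proves (ii).

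For $W=G_{27}$, let $f$ be the quadratic invariant of $W'=W(H_3)$. Its stabilizer is a finite subgroup of $O_3(\C)$, so it is conjugate to a subgroup of $O_3(\R)$. The full icosahedral group is a maximal finite subgroup of $O_3(\R)$, so the stabilizer is $W'$. The center $\mu_6$ of $W$ multiplies $f$ by all cube roots of unity, which gives (i). A reflection fixes a plane pointwise, and the nondegenerate ternary form $f$ does not vanish identically on any plane. This gives (ii).

Thus $W$ has a Mahonian order. The remaining assertions follow from Theorem \ref{thm:criterion} and Corollary \ref{cor:structure}.
\end{proof}

\begin{remark}
The results of Sections 2--4 hold for every complex reflection group. So for each of $G_{16}$, $G_{32}$, $G_{33}$ and $G_{34}$, the existence of a homogeneous triangular basis of $Z_W$ is equivalent to a finite problem about orders on $W$. We have found neither such an order nor an obstruction.
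\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Explicit formulas for the groups $G(m,p,n)$}

In this section we write down the length function and a triangular basis for $W=G(m,p,n)$. Let $\zeta=e^{2\pi i/m}$. We identify $S\otimes_\C S$ with $\C[y_1,\dots,y_n,x_1,\dots,x_n]$, writing $y_k$ for $y_k\otimes1$ and $x_k$ for $1\otimes y_k$. Evaluation at $w$ is then the substitution $x_k\mapsto w(y_k)$.

Fix coset representatives for each step of the chain \eqref{eq:chain}. Every $w\in W$ is uniquely a product
$$w=u_{n+1}u_n\cdots u_2$$
of representatives, with $u_k\in W_k$ for $k\le n$. Define integers $0\le h<m/p$, $0\le i_k<k$ and $0\le j_k<m$ by
$$u_{n+1}(y_1\cdots y_n)=\zeta^{ph}y_1\cdots y_n,\qquad u_k(y_k)=\zeta^{j_k}y_{i_k+1}.$$
By the proof of Theorem \ref{thm:main}, the lexicographic order on the sequences $(h,j_n,i_n,\dots,j_2,i_2)$ is Mahonian, and its length function is
$$\ell(w)=nh+\sum_{k=2}^n\bigl(i_k+(k-1)j_k\bigr).$$
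Define
\begin{align*}
\Theta_h&=\prod_{g=0}^{h-1}\bigl(x_1\cdots x_n-\zeta^{pg}y_1\cdots y_n\bigr),\\
\Phi_{k,g}&=\frac1{x_k}\Bigl(\prod_{s=1}^k(x_k-\zeta^gy_s)-(-\zeta^g)^k(y_1\cdots y_k-x_1\cdots x_k)\Bigr),\\
\Psi_{k,i,j}&=\prod_{g=0}^{j-1}\Phi_{k,g}\cdot\prod_{s=1}^{i}(x_k-\zeta^jy_s).
\end{align*}
The numerator of $\Phi_{k,g}$ vanishes at $x_k=0$, so $\Phi_{k,g}$ is a homogeneous polynomial of degree $k-1$.

\begin{prop}\label{prop:explicit}
For $w\in G(m,p,n)$, let
$$\eta_w=\Theta_h\cdot\prod_{k=2}^n(u_{n+1}\cdots u_{k+1}\otimes1)(\Psi_{k,i_k,j_k}).$$
Then $\eta_w(v)=0$ for $v<w$, and $\eta_w(w)\in\C^\times e_w$. The classes of the $\eta_w$ form an $S$-basis of $Z_W$.
\end{prop}
\begin{proof}
The product $y_1\cdots y_k$ is $W_k$-invariant. So for $u\in W_k$ and $z=u(y_k)$,
$$\Psi_{k,i,j}(u)=z^{-j}\prod_{z'<\zeta^jy_{i+1}}(z-z'),$$
where $z'$ runs over the orbit $W_ky_k$, ordered as in Proposition \ref{prop:orbit}. This value is zero exactly when $z<\zeta^jy_{i+1}$. Similarly, $\Theta_h$ vanishes exactly on the first $h$ cosets of $W_n$.

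Let $v=u'_{n+1}\cdots u'_2$, and suppose that $u'_l=u_l$ for all $l>k$, where $k\le n$. Then the value at $v$ of the $k$-th factor of $\eta_w$ is obtained by applying $u_{n+1}\cdots u_{k+1}$ to $\Psi_{k,i_k,j_k}(u'_k)$. If $v<w$, then the factor of $\eta_w$ belonging to the largest index at which $v$ and $w$ differ vanishes at $v$. If $v=w$, then no factor vanishes. Since $\eta_w$ is homogeneous of degree $\ell(w)$, Lemma \ref{lem:basis} finishes the proof.
\end{proof}

\begin{thebibliography}{BGG}

\bibitem[BGG]{BGG} I.~N. Bernstein, I.~M. Gelfand and S.~I. Gelfand, \emph{Schubert cells and cohomology of the spaces $G/P$}, Russian Math. Surveys \textbf{28} (1973).

\bibitem[BB]{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Grad. Texts in Math. 231, Springer, 2005.

\bibitem[BM1]{BM1} K.~Bremke and G.~Malle, \emph{Reduced words and a length function for $G(e,1,n)$}, Indag. Math. \textbf{8} (1997).

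\bibitem[BM2]{BM2} K.~Bremke and G.~Malle, \emph{Root systems and length functions}, Geom. Dedicata \textbf{72} (1998).

\bibitem[Cox]{Cox} H.~S.~M. Coxeter, \emph{Regular complex polytopes}, 2nd ed., Cambridge Univ. Press, 1991.

\bibitem[Dem]{Dem} M.~Demazure, \emph{Invariants sym\'etriques entiers des groupes de Weyl et torsion}, Invent. Math. \textbf{21} (1973).

\bibitem[GSZ]{GSZ} V.~Guillemin, S.~Sabatini and C.~Zara, \emph{Cohomology of GKM fiber bundles}, J. Algebraic Combin. \textbf{35} (2012).

\bibitem[GZ1]{GZ1} V.~Guillemin and C.~Zara, \emph{1-skeleta, Betti numbers, and equivariant cohomology}, Duke Math. J. \textbf{107} (2001).

\bibitem[GZ2]{GZ2} V.~Guillemin and C.~Zara, \emph{The existence of generating families for the cohomology ring of a graph}, Adv. Math. \textbf{174} (2003).

\bibitem[KK]{KK} B.~Kostant and S.~Kumar, \emph{The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$}, Adv. Math. \textbf{62} (1986).

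\bibitem[LT]{LT} G.~I. Lehrer and D.~E. Taylor, \emph{Unitary reflection groups}, Austral. Math. Soc. Lect. Ser. 20, Cambridge Univ. Press, 2009.

\bibitem[McD]{McD} C.~McDaniel, \emph{A GKM description of the equivariant coinvariant ring of a pseudo-reflection group}, preprint, 2016.

\bibitem[Ort]{Ort} O.~Ortiz, \emph{GKM theory for $p$-compact groups}, J. Algebra \textbf{427} (2015).

\bibitem[Ram]{Ram} K.~Rampetas, \emph{Demazure operators for complex reflection groups $G(e,e,n)$}, SUT J. Math. \textbf{34} (1998).

\bibitem[RS]{RS} K.~Rampetas and T.~Shoji, \emph{Length functions and Demazure operators for $G(e,1,n)$, I and II}, Indag. Math. \textbf{9} (1998).

\bibitem[Tay]{Tay} D.~E. Taylor, \emph{Reflection subgroups of finite complex reflection groups}, J. Algebra \textbf{366} (2012).

\bibitem[Tot]{Tot} B.~Totaro, \emph{Towards a Schubert calculus for complex reflection groups}, Math. Proc. Cambridge Philos. Soc. \textbf{134} (2003).

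\end{thebibliography}

\end{document}
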